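# Exact entropy and typical Nash equilibria of two-player games with unequal numbers of strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the Nash equilibria of $m\times n$ bimatrix games whose Gaussian payoffs have correlation $\kappa$, with $0<|\kappa|<1$. When $m$ and $n/m$ both tend to infinity and $\ln n=m^{o(1)}$, we prove that a typical game has $e^{mS_\kappa+o(m)}$ equilibria. The entropy is $S_\kappa=\ln(1/|\kappa|)$ for $\kappa<0$ and $S_\kappa=\ln(1+1/\kappa)$ for $\kappa>0$. At almost all equilibria the ratio of the two payoffs is asymptotically $\kappa$, and the player with fewer strategies uses a fraction $1$ or $1/(1+\kappa)$ of them, respectively. The same $S_\kappa$ bounds the entropy of games of every shape, including square ones.

---

A Nash equilibrium (NE) is a choice of strategies from which no player gains by departing alone [1]. Every finite game has one, but it may have very many, and the concept then says little about how the game will be played. For a large game one would therefore like to know how many equilibria there typically are, and whether most of them resemble one another.

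The simplest setting is a game with two $m\times n$ payoff matrices $A$ and $B$. Player $X$ chooses a probability vector $x$ on the rows, and player $Y$ a probability vector $y$ on the columns. They receive $\nu_x=x\cdot Ay$ and $\nu_y=x\cdot By$. The pair is a NE if
$$Ay\le\nu_x\mathbf 1,\qquad B^Tx\le \nu_y\mathbf 1, \tag{1}$$
where $\mathbf 1$ is the vector of ones.

Berg and Weigt [2] studied square games with correlated Gaussian payoffs. They obtained the annealed entropy, the payoff and the support size from a saddle-point calculation, and proposed games with unequal numbers of strategies as an extension. Berg [3] calculated the quenched entropy of square games within a replica-symmetric ansatz. The mean number of NE was determined rigorously by McLennan and Berg [4] for independent Gaussian payoffs, and by Roberts [5] for Cauchy coordination games. Pure and small-support equilibria are treated in [6,7], and zero-sum games in [8,9]. A mean, however, can be dominated by rare games, so it only bounds the typical number from above.

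This Letter determines the typical number itself, in closed form and with proof, when one player has many more strategies than the other. Neither the annealed approximation nor a replica ansatz is assumed.

We use the ensemble of [2], scaled to unit variance:
$$A=\kappa B+\sigma G,\qquad \sigma=\sqrt{1-\kappa^2},$$
where $B$ and $G$ have independent standard Gaussian entries. Almost surely the supports $I,J$ of a NE have a common size $k$, and each pair of supports carries at most one NE. Let $\mathcal N$ be the number of NE and $\mathcal N_k$ the number with support size $k$. Put $t=\sqrt{2\ln(n/m)}$ and
$$(S_\kappa,\;p_\kappa)=\begin{cases}\big(\ln(1/|\kappa|),\ 1\big),&\kappa<0,\\[2pt] \big(\ln(1+1/\kappa),\ 1/(1+\kappa)\big),&\kappa>0.\end{cases}$$

**Theorem.** *Fix $0<|\kappa|<1$.*

*(i) There is $C=C(\kappa)$ such that $\mathbb E\mathcal N\le (m+\ln n)^Ce^{mS_\kappa}$ for all $n\ge m\ge2$.*

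*(ii) If $m\to\infty$, $n/m\to\infty$ and $\ln n=m^{o(1)}$, then $m^{-1}\ln\mathcal N\to S_\kappa$ in probability.*

*(iii) In the same limit, for every $\delta>0$, with probability tending to one all but an exponentially small fraction of the NE satisfy*
$$|k/m-p_\kappa|\le\delta,\qquad |\nu_y\sqrt k/t-1|\le\delta,\qquad |\nu_x/\nu_y-\kappa|\le\delta .$$

The ratio $n/m$ may diverge arbitrarily slowly. The theorem therefore also covers the thermodynamic limit at fixed aspect ratio, followed by the limit of large aspect ratio.

Below, $c$ and $C$ are positive constants that depend only on $\kappa$ (and on $\delta$ in the proof of (iii)). We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $H=1-\Phi$, and $\phi_r$ for the density of a centred Gaussian vector with covariance $r^2\mathrm{Id}$. The rows of $A,B$ are $a_i,b_i$, the simplex on $J$ is $\Delta_J$, and $\gamma=\sigma/|\kappa|$.

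Our starting point is a family of zero-sum games. For a set $I$ of rows and $w\in\mathbb R^I$, let $\Gamma_I(w)$ be the game with value
$$v=\min_{x}\max_y\ x\cdot(B_Iy-w).$$
For almost every $(B,w)$ it has a unique solution. Call $(I,J)$ a *facet* if $|I|=|J|$ and $J$ is the set of best responses of $Y$ to some $x$ with support $I$. This depends on $B$ alone.

Given a facet, take $y\in\Delta_J$, $v\in\mathbb R$, and slacks $s\ge0$ vanishing on $I$. Then $(x,y,v)$ solves the zero-sum game on all rows at
$$w=By-v\mathbf 1-s. \tag{2}$$
Different facets therefore give essentially disjoint cells of $w$-space. For $\kappa<0$, the pair $(x,y)$ is a NE exactly when $Ay=\kappa(v\mathbf 1+s)$ for some such $v,s$, that is, when
$$\sigma\,G\,y(w)+\kappa w=0. \tag{3}$$
Given $B$, the NE are thus the zeros of a Gaussian field.

We count zeros with the Kac–Rice formula [10]. It expresses the mean of a sum of weights over zeros as the integral of the density of the field at zero times the conditional mean of weight times absolute Jacobian. Let $\pi$ project onto $\mathbf 1^\perp$. Let $\tilde A$ be the restriction of $\pi A_{IJ}$ to $\mathbf 1^\perp$, a matrix of size $d=k-1$, and define $\tilde B$ likewise. Put $\alpha=|\det\tilde A|$ and $\beta=|\det\tilde B|$. We may take $k\ge2$, since there are at most $m$ pure NE.

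In the variables $(y,v,s)$, the map (2) has Jacobian $\sqrt k\,\beta$ and the field (3) has Jacobian $\sqrt k\,\alpha|\kappa|^{m-k+1}$. The density of the field at zero is $|\kappa|^{-m}\phi_{\gamma|y|}(w)$. Hence, for $\kappa<0$,
$$\mathbb E\Big[\sum_{\rm NE}|\kappa|^{k-1}\frac\beta\alpha\ \Big|\ B\Big]\le\int\phi_{\gamma|y(w)|}(w)\,dw\le m^C. \tag{4}$$

The last step uses an elementary bound that we shall need again. In dimension at most $m$, and for $|w_0|\le C$,
$$\int\sup\big\{\phi_r(w-\theta w_0):\ m^{-C}\le r\le m^{C},\ |\theta|\le C\big\}\,dw\le m^{C'}. \tag{5}$$
Indeed, $\phi_r(z)\le e^4\phi_{r'}(z')$ whenever $1+1/m\le r'/r\le1+3/m$ and $|z-z'|\le r/\sqrt m$. The supremum is therefore at most $e^4$ times a sum of polynomially many probability densities.

To remove the weight $\beta/\alpha$ we average over both matrices. For a weight $\Psi\ge0$ depending on $A_{IJ},B_{IJ}$,
$$\mathbb E[\Psi;\ (I,J)\text{ carries a NE}]=k\!\int\! dx\,dy\,d\nu_x\,d\nu_y\ \varrho\ \Phi\Big(\frac{\nu_x}{|y|}\Big)^{m-k}\Phi\Big(\frac{\nu_y}{|x|}\Big)^{n-k}\mathbb E_*[\Psi\alpha\beta]. \tag{6}$$
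Here $\varrho$ is the density of $(A_{IJ}y,B_{IJ}^Tx)$ at $(\nu_x\mathbf 1,\nu_y\mathbf 1)$, and $\mathbb E_*$ conditions on this value. We may restrict to $|\nu_x|,|\nu_y|\le M=4(m+\ln n)$. This is because $\mathcal N\le(2n)^m$, so games with an entry exceeding $M$ in modulus contribute at most $1$ to $\mathbb E\mathcal N$.

Under the conditioning $\pi A_{IJ}y=0$, so
$$\alpha=\cos\angle(y,\mathbf 1)\,|\det A'|,\qquad A'=\pi A_{IJ}\big|_{y^\perp}, \tag{7}$$
and the cosine is at least $k^{-1/2}$. Only the condition on $B_{IJ}^Tx$ affects $A'$. Put $\xi=x/|x|$. The columns of $A'$ remain independent, with covariance $\mathrm{Id}-\kappa^2\pi\xi\xi^T\pi$, and $A'$ acquires a rank-one mean of norm at most $kM$.

The determinant of this covariance lies in $[\sigma^2,1]$. A standard Gaussian matrix shifted by a rank-one matrix of norm $a$ has mean squared determinant $d!\,(1+a^2/d)$. Thus $\mathbb E_*\alpha^2$ lies between $M^{-C}d!$ and $M^Cd!$, and by symmetry so does $\mathbb E_*\beta^2$. In particular $\mathbb E_*\alpha\beta\le M^C\mathbb E_*\beta^2$.

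Comparing $\Psi=1$ with $\Psi=\beta/\alpha$ in (6) and using (4) gives the first of the bounds
$$\sum_k|\kappa|^k\,\mathbb E\mathcal N_k\le M^C\quad(\kappa<0),\qquad\quad \mathbb E\mathcal N_k\le M^C\binom mk\kappa^{-k}\quad(\kappa>0). \tag{8}$$
The second follows from the first, because a NE with row support $I$ is also a NE of $(-A_I,B_I)$ that uses all its rows. This proves (i).

From now on we work in the limit of (ii). We next show that the NE violating (iii) have mean number at most $e^{m(S_\kappa-c)}$. By (8) we need only consider $k/m$ in an arbitrarily small fixed neighbourhood of $p_\kappa$.

Put $\tau=\nu_y/|x|$. The mean number of facets with $\tau\le(1-\delta)t$ is at most
$$2^m(en/m)^m\,\Phi((1-\delta)t)^{n-m}.$$
This tends to zero because $nH((1-\delta)t)\ge me^{\delta t^2/3}$.

For larger $\tau$ we use (6). Given $B_{IJ}^Tx=\nu_y\mathbf 1$, the vector $A_{IJ}y$ has mean $\kappa\tau\xi$ and covariance $|y|^2(\mathrm{Id}-\kappa^2\xi\xi^T)$. Hence
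$$\varrho\le\sigma^{-1}|x|^{-k}\phi(\tau)^k\phi_{|y|}(z),\qquad z=\nu_x\mathbf 1-\kappa\tau\xi .$$
We have $dx\,d\nu_y=\sqrt k\,|x|^{k+1}d\xi\,d\tau$. The map $(\xi,\nu_x)\mapsto z$ is injective on $\xi>0$, with Jacobian $(|\kappa|\tau)^{k-1}\xi\cdot\mathbf 1$. The volume of $\Delta_J$ is $\sqrt k/d!$. So the mean number of NE with support size $k$ and payoffs in a prescribed set is at most
$$M^C\binom mk|\kappa|^{-k}\int d\tau\binom nk\Big(\frac{\phi(\tau)}\tau\Big)^k\Phi(\tau)^{n-k}\ \sup_yP(\tau,y). \tag{9}$$
Here $P(\tau,y)$ is the probability that, for a standard Gaussian $\omega\in\mathbb R^k$, the equation $\kappa\tau\xi=\nu_x\mathbf 1-|y|\omega$ has a solution with $\xi>0$, $|\xi|=1$ and payoffs in that set.

The range $\tau\ge(1+\delta)t$ contributes at most $e^{-cmt^2}$. For $|\tau/t-1|\le\delta$, the inequality $\phi(\tau)/\tau\le(1+\tau^{-2})H(\tau)$ bounds the factor multiplying $P$ in the integral by $e^{o(m)}$ times a binomial probability. Except with exponentially small probability, $|\omega|\le2\sqrt k$. There are then two cases.

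- If $\sqrt k|y|>\delta t$, positivity of $\xi$ forces $\mathrm{sgn}(\kappa)\,\omega_i\le2+2/\delta$ for every $i$. This is exponentially unlikely.
- If $\sqrt k|y|\le\delta t$, then $|\kappa\tau\xi-\nu_x\mathbf 1|\le2\delta t$. Hence $\sqrt k\,\nu_x=\kappa t(1+O(\delta))$ and $\sqrt k\,\nu_y=\sqrt k\,\tau/(\xi\cdot\mathbf 1)=t(1+O(\delta))$.

After rescaling $\delta$, this proves the claimed bound. By Markov's inequality, (ii) and (iii) now both follow once we show that
$$\mathcal N\ge e^{mS_\kappa-o(m)}\quad\text{with probability tending to one.} \tag{10}$$

We first describe the typical solution of $\Gamma_I(w)$. A second-moment calculation then gives the required count with a probability that is not too small, and a concentration argument raises that probability to $1-o(1)$.

The errors must be tracked with some care. We write $\epsilon$ for any deterministic positive quantity of order $e^{-ct^2}+m^{-c}$, possibly different at each occurrence. Since $t\to\infty$ and $t=m^{o(1)}$, the quantities $\epsilon^c$, $t^C\epsilon$ and $\epsilon\ln(1/\epsilon)$ are again of this type. Fix a set $I$ of $k=\lfloor p_\kappa m\rfloor$ rows.

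**Lemma 1.** *There is a deterministic $R_*\in[1,C]$ with the following property. Let $w$ have density $\phi_r$ with $r=\gamma R_*/\sqrt k$, independently of $B$. With probability $1-o(1)$ the solution $(x,y,v)$ of $\Gamma_I(w)$ satisfies:*

*(a) $\big|\sqrt k|y|-R_*\big|\le\epsilon$ and $\sqrt k\,v=t(1+o(1))$.*

*(b) At most $\epsilon m$ of the $x_i$ vanish. The integers $K_i=\lceil(\sqrt k|b_i\cdot y-v|-3t)_+\rceil$, $i\in I$, satisfy $K_i\le\ln m$ and $\sum_i K_i^8\le\epsilon m$.*

*(c) At most $m/t^3$ of the nonzero $y_j$ are smaller than $t^{-5}/m$.*

*Proof.* We prove (a) with failure probability $m^{-10}$, for any $k\in[m/4,m]$ and any bounded $R_0=r\sqrt k$. The tool is Gordon's inequality [11], which was applied to random zero-sum games in [9]. For compact sets of $x$ and $y$, continuous $\psi$, and independent standard Gaussian vectors $g,h$, it states that
$$\mathbb P\big(\min_x\max_y[x\cdot By+\psi]<u\big)\le2\,\mathbb P\big(\min_x\max_y[\,|x|\,g\cdot y+|y|\,h\cdot x+\psi]\le u\big).$$
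Applied to $-B^T$, it also bounds the upper tail of $\max_y\min_x$.

Let $a(R)$ be the maximum of $g\cdot y$ over probability vectors with $\sqrt k|y|\le R$, and put $\bar a=\mathbb Ea$. Both functions are concave and nondecreasing. Define $t_0\sim t$ by $nH(t_0)=8k$. From $a(1)\le t_0+|(g-t_0\mathbf 1)_+|/\sqrt k$ we get $\bar a(1)\le t_0+4/t_0$. Except with probability $e^{-k}$, at least $4k$ coordinates of $g$ exceed $t_0$, so $\bar a(1/2)\ge t_0-o(1/t)$. By concavity, $0\le\bar a'\le C/t$ on $[1,\infty)$.

It follows that $q(R)=\bar a(R)^2-R^2$ satisfies $q''\le-1$ on $[1,\infty)$, and that its maximizer $R_*$ there is at most $R_1-1$ for a constant $R_1$.

With $z=Rh/\sqrt k-w$, the auxiliary value at $\sqrt k|y|=R$ is $\theta=\min_x[a(R)|x|+x\cdot z]$. It is characterized by $|(\theta\mathbf 1-z)_+|=a(R)$. By Gaussian concentration, with failure probability $o(m^{-10})$ and uniformly for $1\le R\le R_1$, the four quantities
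$$a(R)-\bar a(R),\qquad |z|^2-R^2-R_0^2,\qquad \frac{z\cdot\mathbf 1}{\sqrt k},\qquad \Big|\Big(z-\frac{t}{2\sqrt k}\mathbf 1\Big)_+\Big|$$
are $O(\epsilon)$. Therefore
$$\sqrt k\,\theta=\sqrt{q(R)-R_0^2}+O(\epsilon).$$

Gordon's inequality now shows that the maximum of $\sqrt k\min_x x\cdot(B_Iy-w)$ over the ball $R\le R_1$ is at least $\sqrt{q(R_*)-R_0^2}-\epsilon$. On the shell $1\le R\le R_1$, $|R-R_*|\ge C\sqrt{t\epsilon}$, it is strictly smaller. The true optimizer has at most $k$ nonzero entries, so its $R$ is at least $1$. It cannot lie outside the ball: the objective is concave, and the segment joining it to the optimizer in the ball would cross the shell. This proves the bound on $|y|$, and Gordon's upper bound on $1\le R\le R_1$ completes the estimate of $v$.

For (b), note that $x_i>0$ implies $b_i\cdot y-v=w_i$. If $x_i=0$, then $(y,v)$ equals the solution $(y^{(i)},v^{(i)})$ of the game without row $i$, and $b_i\cdot y^{(i)}-w_i\ge v^{(i)}$. That solution is independent of $(b_i,w_i)$, and (a) applies to it. Hence $\mathbb P(x_i=0)\le\epsilon$. Outside the failure events of (a), each $K_i$ is at most the larger of two variables of the form $\lceil(C|\zeta|-t)_+\rceil$ with $\zeta$ standard Gaussian. Markov's inequality and a union bound give (b).

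For (c), fix $B$, a cell of the form (2) with $|J|\ge2$, and $j\in J$. Write $y=(1-u)y^\circ+ue_j$ with $y_j^\circ=0$. The density of $(u,y^\circ,v,s)$ is proportional to $f=(1-u)^{|J|-2}\phi_r(w)$. If $b^j$ denotes column $j$ of $B_I$, then
$$\big|\partial_u[(1-u)f]\big|\le f\,\big(k+r^{-2}|w\cdot(b^j-B_Iy)|\big).$$
For $u\le1/2$, the value of $f$ is at most twice the integral of the right side over $[0,1]$. Summing over cells and over $j$ gives, for $\eta\le1/2$,
$$\mathbb E\,\#\{j:0<y_j\le\eta\}\le2\eta\ \mathbb E\Big[k^2+2kr^{-2}|w||y|\max_{|J|\le k}\|B_{IJ}\|\Big]\le C\eta\,t\,m^2 .$$
We used $\mathbb E|y|^2\le C/m$, which follows from (a), and $\mathbb E\max\|B_{IJ}\|^2\le Cmt^2$, which follows from concentration and a union bound. Take $\eta=t^{-5}/m$ and apply Markov's inequality. ∎

We also need to control the determinants on all facets at once.

**Lemma 2.** *With probability $1-o(1)$, $B_I$ has the following property. For all $I'\subset I$ and $J$ of a common size $d+1\ge m/4$, we have $\beta\le e^{m^{4/5}}\sqrt{d!}$. Moreover, for every $y\in\Delta_J$ and $\nu\in\mathbb R$,*
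$$\mathbb P\big(\alpha\ge e^{-m^{4/5}}\sqrt{d!}\ \big|\ B_I,\ A_{I'}y=\nu\mathbf 1\big)\ge1/2 .$$

*Proof.* For a $d\times d$ matrix $T$, put $L_\eta(T)=\frac12\ln\det(T^TT+\eta^2d)$. This function is $1/(2\eta)$-Lipschitz. For standard Gaussian $T$ we have $\mathbb E\ln|\det T|=\frac12\ln d!-O(\ln d)$ and
$$\mathbb E\,e^{2L_\eta}=d!\sum_j\binom dj\frac{(\eta^2d)^j}{j!}\le d!\,e^{2\eta d}.$$
Take $\eta=m^{-1/4}$. Concentration and a union bound over the at most $(2n)^m$ pairs show that $L_\eta(\tilde B)$, $\mathbb E_GL_\eta(\tilde A)$ and $\mathbb E_GL_{2\eta}(\tilde A)$ all lie within $m^{3/4+o(1)}$ of $\frac12\ln d!$. This bounds $\beta$. We may also assume that all entries of $B_I$ are at most $m$ in modulus.

Given $B_I$, the matrix $A'$ in (7) is independent of $A_{I'}y$, so we can study it without the conditioning. Both $A'$ and $\tilde A$ are restrictions of $\pi A_{I'J}$ to hyperplanes. By interlacing and concentration in $G$, with probability $1-o(1)$ the values $L_\eta(A')$ and $L_{2\eta}(A')$ also lie within $m^{3/4+o(1)}$ of $\frac12\ln d!$.

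A Gaussian perturbation of variance $\sigma^2$ of any fixed $d\times d$ matrix has least singular value below $u$ with probability at most $2.35\,u\sqrt d/\sigma$ [12]. We may thus assume that all singular values of $A'$ exceed $m^{-2}$. Since $\ln(1+z)\le C\ln m\cdot\ln\frac{1+4z}{1+z}$ for $0\le z\le m^5$,
$$\ln|\det A'|\ge L_\eta(A')-C\ln m\,\big[L_{2\eta}(A')-L_\eta(A')\big]\ge\tfrac12\ln d!-m^{3/4+o(1)}.$$
Together with (7), this proves the lemma. ∎

With probability $1-o(1)$, the matrix $B_I$ satisfies Lemma 2, and the set of $w$ satisfying (a)–(c) and $|w|^2\le2kr^2$ has $\phi_r$-measure at least $1/2$. We fix such a $B_I$. The remaining randomness consists of $m$ independent rows: those of $G$ in $I$ and those of $A$ outside $I$.

By (b), there are at most $e^{\epsilon m}$ possibilities for the support $I'$ of $x$ together with the integers $K_i$. Choose one that carries measure at least $e^{-\epsilon m}$, and let $\mathcal G$ be the corresponding set of pairs $(y,v)$. Put $k'=|I'|\ge k-\epsilon m$, and $K_i=0$ for $i\notin I$.

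From here on we use the coordinates $w=B_{I'}y-v\mathbf 1\in\mathbb R^{I'}$. They are essentially one-to-one on $\mathcal G$, by uniqueness for $\Gamma_{I'}$. Projection does not decrease Gaussian measure, and (a) gives $\phi_{\gamma|y|}(w)\ge e^{-\epsilon m}\phi_r(w)$. Hence
$$\int_{\mathcal G}\phi_{\gamma|y|}(w)\,dw\ge e^{-\epsilon m}. \tag{11}$$

Call two points of $\mathcal G$ *near* if $\sqrt m\,|y-y'|\le\rho=t^{-7}$. By (c), the support of $y'$ then misses at most $m/t^3+m/t^4$ elements of the support of $y$. The points near a given point therefore have at most
$$Q=e^{Cm/t}$$
different supports.

Let $\mathcal N'$ count the NE with row support $I'$ and $(y,\nu_x/\kappa)\in\mathcal G$. For either sign of $\kappa$, these are the zeros of (3) on the rows $I'$ that satisfy $a_i\cdot y\le\kappa v$ on all other rows. Let $W$ be the sum of $\beta/\alpha$ over those of them with $\alpha\ge e^{-m^{4/5}}\sqrt{(k'-1)!}$. Each term is at most $e^{2m^{4/5}}$.

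At a given point of $\mathcal G$, a row in $I\setminus I'$ satisfies its inequality with probability at least $\Phi(-C(t+K_i))$. Rows outside $I$ occur only for $\kappa>0$, and each satisfies its inequality with probability at least $\Phi(ct)$. The product of all these probabilities is at least $e^{-\epsilon m}$. The computation leading to (4), together with Lemma 2 and (11), gives
$$\mathbb EW\ge|\kappa|^{-k'}e^{-\epsilon m}. \tag{12}$$

In $\mathbb EW^2$, the near pairs, including the diagonal, contribute at most $Qe^{2m^{4/5}}\mathbb EW\le(\mathbb EW)^2$. For any other pair write $y'=\theta y+y''$ with $y''\perp y$. Then $|\theta|\le C$, and summing coordinates gives $|1-\theta|\le\sqrt{2m}\,|y''|$. Thus $|y''|\ge c|y-y'|\ge1/m$.

In the two-point Kac–Rice formula the weights cancel the determinants. The remaining pairs therefore contribute at most
$$|\kappa|^{2-2k'}\iint\phi_{\gamma|y|}(w)\,\phi_{\gamma|y''|}(w'-\theta w)\,dw'\,dw\le m^C|\kappa|^{-2k'},$$
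by two applications of (5). No information about the overlap between equilibria is needed. The Paley–Zygmund inequality yields
$$\mathbb P\big(\mathcal N'\ge|\kappa|^{-k}e^{-\epsilon m}\big)\ge e^{-\epsilon m}. \tag{13}$$
Second moments have been used to count equilibria of smooth non-gradient Gaussian fields in [13], and a similar factorization of moments appears in [14].

It remains to raise the probability in (13). We follow the strategy of adding one constraint at a time, developed for perceptrons by Talagrand and by Nakajima and Sun [15,16]. Our constraints include exact equalities, for which we need the following estimate.

**Lemma 3.** *Consider finitely many pieces, each a Borel subset of a line in $\{(u,\chi)\in\mathbb R^n\times\mathbb R:u\cdot\mathbf 1=\sqrt m\}$. Suppose that $1\le|u|\le C$ and $|\chi|\le K$ on all pieces, where $t\le K\le m^{o(1)}$. Suppose that for each of their points, at most $Q$ pieces contain a point with $|u'-u|\le\rho$. Let $\lambda$ be the total length, and let $Z(g)$ count the pieces containing a point with $g\cdot u=\chi$. For standard Gaussian $g$ we have $\mathbb EZ\le C\lambda$. If $\lambda\ge Qe^{\sqrt m}$, then also*
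$$\mathbb E\big[\min\{\ln_+(\lambda/Z),\,m^2\}^2\big]\le t^CK^8 .$$

*Proof.* Let $(\dot u,\dot\chi)$ be the unit direction of a piece, and put $\ell=g\cdot\dot u-\dot\chi$. This variable is Gaussian with $\mathbb E\ell^2=1$. The one-dimensional Kac–Rice formula gives $\mathbb EZ\le C\lambda$.

Let $P$ be normalized length on the pieces, $D=\chi-g\cdot u$, and $h(\ell)=\ell^2e^{-\ell^2}$. Let $f$ be the density of the image of the measure $h(\ell)P$ under $D$. Each piece contributes at most $|\ell|e^{-\ell^2}/\lambda\le1/\lambda$ to $f$. Adding $\theta\mathbf 1/\sqrt m$ to $g$ lowers every $D$ by $\theta$, so
$$Z(g+\theta\mathbf 1/\sqrt m)\ge\lambda f(\theta). \tag{14}$$
We shall show that $f$ is very close to an entire function of controlled growth, and hence is rarely very small.

Write $|\hat f(\omega)|^2$ as a double integral over $P\otimes P$. Split it as $\mathrm{far}(\omega)+\mathrm{near}(\omega)$, according to whether $|u-u'|$ exceeds $\rho$. For a far pair, Fourier inversion of $h$ gives
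$$\big|\mathbb E\,h(\ell)h(\ell')e^{i\omega(D-D')}\big|\le\iint|\hat h(a)\hat h(a')|\,e^{-|a\dot u+a'\dot u'-\omega(u-u')|^2/2}\,da\,da'\le Ce^{-c\rho^2\omega^2}.$$
For the last step, use the Gaussian factor when $|a|+|a'|\le\rho|\omega|/2$ and the Gaussian tail of $\hat h$ otherwise.

The function $\mathrm{near}$ is the Fourier transform of a positive measure. That measure has density at most $Q/\lambda\le e^{-\sqrt m}$. Its mass is at most $CKe^{-\sqrt m}$, since each piece has length at most $CK$. Consequently
$$|\mathrm{near}(\omega)|\le CKe^{-\sqrt m},\qquad \int\mathrm{near}(\omega)\,e^{-a\omega^2}d\omega\le2\pi e^{-\sqrt m}\quad(a>0).$$
Let $f_0$ be the entire function obtained from $f$ by keeping only the frequencies $|\omega|\le m^{1/3}$. Subtracting these frequencies from the last integral and letting $a\to0$ bounds the high-frequency part of $|\hat f|^2$. For $1\le T\le m^{o(1)}$ we obtain
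$$\mathbb E\|f-f_0\|_2^2\le e^{-\sqrt m/2},\qquad \mathbb E\sup_{|\mathrm{Im}\,z|\le20T}|f_0(z)|\le e^{CT^2/\rho^2}. \tag{15}$$

Take $m^{-20}\le\eta\le1/2$ and $T=K+C\sqrt{\ln(1/\eta)}$. Each point satisfies $|D|\le T$ and $h(\ell)\ge\eta^C$ with probability at least $1-\eta$. So with probability at least $1-2\eta$, half of the $P$-mass does, and then $\int_{-T}^Tf\ge\eta^C/2$. By (15) and Markov's inequality, with probability $1-C\eta$ we have in addition
$$\|f-f_0\|_2^2\le e^{-\sqrt m/3},\qquad \sup_{|\mathrm{Im}\,z|\le20T}|f_0|\le e^{CT^2/\rho^2}.$$
On this event $|f_0(\theta_0)|\ge\eta^C/(8T)$ at some $\theta_0\in[-T,T]$.

We now use the minimum modulus theorem [17]. If $F$ is holomorphic on $|z|\le2eR$, $F(0)=1$ and $0<a\le1$, then
$$\ln|F(z)|\ge-\Big(2+\ln\frac{3e}{2a}\Big)\ln\max_{|z'|\le2eR}|F(z')|$$
on $|z|\le R$, outside discs of total radius at most $4aR$. Apply this to $F(z)=f_0(\theta_0+z)/f_0(\theta_0)$ with $R=2T$ and $a=\eta\sqrt{m/n}/T$. Since $T\ge t$, we have $\ln(1/a)\le CT^2$. Hence $|f_0|\ge2e^{-U}$ on all but a fraction $C\eta$ of the interval $[0,\sqrt{m/n}]$, where $U=CT^4/\rho^2=m^{o(1)}$. By the $L^2$ bound, $f\ge e^{-U}$ on all but a fraction $C\eta$ of it.

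For $\theta$ in this interval, the shift in (14) has norm at most $1$. For any such shift $b$ and any event $E$, the Gaussian change of measure and the Cauchy–Schwarz inequality give $\mathbb P(g\in E)^2\le e\,\mathbb P(g+b\in E)$. Averaging over $\theta$, we find
$$\mathbb P\big(\ln(\lambda/Z)>C\rho^{-2}(K^2+\ln(1/\eta))^2\big)\le C\sqrt\eta .$$
Integrating this tail proves the lemma. The range beyond $\eta=m^{-20}$ contributes at most $Cm^4m^{-10}$. ∎

We apply Lemma 3 to one row $i$ at a time, holding the others fixed, and write $\mathbb E_i$ for the average over that row. Put $u=\sqrt m\,y$. For $i\in I$, let $g$ be the row of $G$ and $\chi=\kappa\sqrt m\,(v-b_i\cdot y)/\sigma$. For $i\notin I$, let $g=a_i$ and $\chi=\kappa\sqrt m\,v$. In both cases we can take $K=C(t+K_i)$.

- If $i\in I'$, the equations from the other rows define a line for each $J$. Its piece is the part that lies in $\mathcal G$ and satisfies the inequalities. Then $Z=\mathcal N'$.
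- If $i\notin I'$, the other rows leave at most one admissible point $(u,\chi)$ for each $J$. Its piece is $\{u\}\times[\chi-1,\chi]$. Then $Z\le\mathcal N'\le\lambda$.

In both cases $Z\le\mathcal N'$ and $\mathbb E_i\mathcal N'\le C\lambda$. Now put
$$N_0=|\kappa|^{-k/2},\qquad F=\ln(\mathcal N'+N_0),\qquad \Theta_i=F-\ln(\mathbb E_i\mathcal N'+N_0).$$
Then $\mathbb E_ie^{\Theta_i}=1$ and $\Theta_i\ge-m^2$. If $\mathbb E_i\mathcal N'\le N_0$, then $\Theta_i\ge-\ln2$. Otherwise $\lambda\ge cN_0\ge Qe^{\sqrt m}$, and Lemma 3 applies. In either case
$$\mathbb E_i(\Theta_i)_-^2\le V_i:=t^C(1+K_i)^8,\qquad\sum_iV_i\le t^Cm .$$

For $0\le a\le1/2$ we have $e^{a\Theta}\le1+a\Theta+Ca^2(e^\Theta+\Theta_-^2)$. It follows that $\mathbb E_ie^{a(F-\mathbb E_iF)}\le e^{Ca^2V_i}$. By Jensen's inequality, the same bound holds for the martingale differences obtained by exposing the rows in turn. Chernoff's bound and the Efron–Stein inequality give, for fixed $0<\delta<1$,
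$$\mathbb P(F\ge\mathbb EF+\delta m)\le e^{-\delta^2m/t^C},\qquad\mathrm{Var}\,F\le t^Cm. \tag{16}$$
Because $\epsilon t^C\to0$, the first bound is compatible with (13) only if $\mathbb EF\ge k\ln(1/|\kappa|)-o(m)$. The variance is $o(m^2)$, so with probability $1-o(1)$,
$$\mathcal N'\ge|\kappa|^{-k}e^{-o(m)}. \tag{17}$$

For $\kappa<0$ we have $k=m$, and this is (10). For $\kappa>0$, all sets $I$ of size $k$ have the same failure probability. By Markov's inequality, with probability $1-o(1)$ at least half of them contain a support $I'$ for which (17) holds. A given $I'$ arises from at most $e^{\epsilon m}$ sets $I$. Hence
$$\mathcal N\ge\binom mk\kappa^{-k}e^{-o(m)}=(1+1/\kappa)^me^{-o(m)} .$$
This proves (10) and completes the proof of the theorem.

The two branches of $S_\kappa$ have a simple interpretation. Player $Y$ has so many strategies that the columns played are exceptionally good for $Y$ on the rows that $X$ uses. Through the correlation, these rows pay $X$ about $\kappa\nu_y$, while an unrelated row pays about zero. For $\kappa>0$, player $X$ therefore has little reason to leave any given support. A support of size $k$ carries about $\kappa^{-k}$ equilibria, and the binomial sum gives both $S_\kappa$ and $p_\kappa$. For $\kappa<0$ an unused row is better than a used one, so nearly all rows must be played.

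This differs in two ways from the picture found for square games in [2,3]. There the two payoffs are equal, whereas here they are in the ratio $\kappa$ and may have opposite signs. There the entropy increases with $\kappa$, whereas here it rises from $0$ at $\kappa=-1$, diverges as $\kappa\to0$, and falls to $\ln2$ as $\kappa\to1$. The divergence is consistent with [4], where the mean number of NE for independent payoffs grows without bound as $n\to\infty$ at fixed $m$.

To summarize, we have obtained the quenched entropy, the payoffs and the support size of typical equilibria as explicit functions of the correlation, for games of large aspect ratio. Parts (i) and (ii) together show that the annealed entropy is exact in this limit. At bounded aspect ratio we have proved only the upper bound (i), which for square games forces the entropy to vanish at least linearly as $\kappa\to-1$. The cases $\kappa=0$ and $\kappa=1$, and the corrections at finite $n/m$, are not covered by our argument.
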